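\documentclass[rmp,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ts}{t_\mathrm{stop}}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Measuring networks of ongoing relationships with optimal accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contact data do not show when a relationship begins or ends. The usual
remedy is to call a relationship ongoing between its first and last
recorded contacts. For frequent contacts this gives a bias of first order
in the ratio of waiting time to relationship duration. We show that
signed edge weights remove the bias to any order allowed by the
smoothness of the survival curves. No model of the contacts is needed:
they may be bursty, correlated, non-stationary and different for every
pair. For every distribution of waiting times, the error in the number of
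ongoing relationships is within a constant factor of the best possible.
In contrast, no rule that turns the record of a pair into an edge or an
edge probability gets beyond second order. For exponential durations with
arbitrary individual means of at least $D$, and silences of at most $w$,
the smallest possible bias is $\exp[-\Theta(D/w)]$. The same weights
correct the degree distribution, clustering and assortative mixing.
\end{abstract}

\maketitle

\section{Introduction}

Time-stamped records of calls, messages and collaborations have become a
main source of knowledge about social networks~\cite{temporal}. They list
contacts, while many questions concern the relationships behind the
contacts: how many an actor keeps at one time, how fast they are replaced,
and what network they form. A relationship leaves no mark when it ends,
and a silence may be either a pause or a break. Holme~\cite{holme}
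proposed to count a relationship as ongoing if it has a contact both
before and after the time in question. From this he obtained decay curves
consistent with exponential durations, and measured the degrees,
clustering and assortative mixing of the ongoing network. His correction
for the finite sampling time assumes one response time distribution for
all relationships, and contains a constant that is tuned by hand. Versions
of the same construction underlie later studies of communication
capacity~\cite{miritello}, tie persistence~\cite{navarro} and disease
spreading~\cite{liljeros}.

The more refined methods that we know of all rest on a model of the
contacts. Kivel\"a and Porter~\cite{kivela}, building on work such as
Ref.~\cite{vardi}, remove the window bias from the inter-event times of
stationary renewal processes, but do not estimate the turnover of ties. In
customer analysis an unobserved departure is inferred from parametric
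Poisson or renewal models~\cite{schmittlein,platzer,ghosh}. Closest in aim
to our work are the end-point corrections of Robson and
Whitlock~\cite{robson}, which reach high order for independent,
identically distributed observations, and the related corrections of
fossil ranges~\cite{strauss}. Human contacts, however, come in bursts,
follow daily and weekly routines, and differ greatly from pair to pair.

In this paper we do without such a model. We keep Holme's graph and give
each edge a weight computed from its own contacts. We prove that the
weighted graph has a bias of arbitrarily high order, and we prove matching
lower bounds for all estimators (see Table~\ref{tab}). The main obstacle
is that any contact may be the last one. The weight must therefore be
fixed at each contact without knowledge of the next, which rules out
ordinary interpolation. Instead we feed earlier errors back into the
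weight. This idea is borrowed from noise shaping in analog-to-digital
conversion~\cite{daubechies,gunturk}, and our stability proof uses the
small-gain method for irregularly sampled control
systems~\cite{mirkin,hetel}. The paper is entirely analytical.

\section{Notations and construction of the weighted network}

Consider $M$ pairs of actors. Pair $e$ has a relationship during an
interval $[b_e,d_e]$, whose ends may be infinite. It also has a
\emph{schedule} $X_e$, the locally finite set of times at which it makes
contact if the relationship is ongoing. We observe only the \emph{record}
$X_e\cap[b_e,d_e]\cap[0,\ts]$. For $t_0\le t$, let $I_e$ be the indicator
of $\{b_e\le t_0,\ d_e\ge t\}$ and let $N=\sum_eI_e$. For $t_0=t$ the
$I_e$ are the edges of the ongoing network. As a function of $t>t_0$, $N$
is the decay curve studied in Ref.~\cite{holme}. \emph{Holme's rule}
replaces $I_e$ by the indicator of a recorded contact before $t_0$ and
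another after $t$.

Let $\X$ denote all the schedules, together with any hidden traits of the
actors and pairs. Put $\mu_e(t_0,t)=\E[I_e|\X]$. Our assumption is that
these survival curves are smooth on a time scale $D$: for
$0\le t_0\le t\le\ts$ they have continuous derivatives with
\begin{equation}
|\partial_{t_0}^i\partial_t^j\mu_e|\le D^{-i-j},\qquad 0\le i,j\le r.
\label{smooth}
\end{equation}
For example, relationships that exist at time 0 and decay exponentially,
with means of at least $D$, satisfy Eq.~(\ref{smooth}) for every $r$. The
curves are unknown, may differ between pairs and may depend on the
schedules.

We describe the schedules only by the length of their silences. Let
$W\in(0,\infty]$ be a random variable such that, for every $e$ and every
open interval $J$,
\begin{equation}
\Pr(X_e\cap J=\emptyset)\le\Pr(W\ge|J|).
\label{void}
\end{equation}
For identically distributed stationary schedules, $W$ can be taken as the
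waiting time from a fixed instant to the next contact. Errors will be
measured by
\begin{equation}
\Delta_r=\E\left[\min(1,W/D)^r\right].
\end{equation}
If $\Pr(W\ge x)=\min\{1,(\tau/x)^\gamma\}$ and $\tau\le D/2$, then
$\Delta_r$ is of order $(\tau/D)^{\min(\gamma,r)}$, with an extra factor
$\log(D/\tau)$ when $\gamma=r$.

\begin{table}
\caption{Worst-case bias per pair, up to constant factors. Logarithms at
$\gamma=1,2,r$ are omitted.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{l|ll}
method & general $W$ & power-law $W$\\\hline
Holme's rule & $\Delta_1$ & $(\tau/D)^{\min(\gamma,1)}$\\
any pairwise rule with values in $[0,1]$ & at least $\Delta_2$ &
 at least $(\tau/D)^{\min(\gamma,2)}$\\
weights of this paper & $\Delta_r$ & $(\tau/D)^{\min(\gamma,r)}$\\
any estimator & at least $\Delta_r$ &
 at least $(\tau/D)^{\min(\gamma,r)}$
\end{tabular}
\end{ruledtabular}
\end{table}

Now we define the weights. Choose an integer $k\ge1$, a horizon $\ell>0$
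and a delay $u_*\ge0$. Put
\begin{equation}
K=k+2,\quad \Lambda=k(k+3),\quad \epsilon=\frac1{7\Lambda},\quad
A=24^k,\quad
c_j=(-1)^{j-1}k\binom{k-1}{j-1}\binom{2k+3-j}{k},
\end{equation}
where $1\le j\le k$. Given times $0=u_0<u_1<u_2<\cdots$, we build a step
function with $v(u)=v_n$ on $[u_n,u_{n+1})$, starting from $v_0=-1$. Its
scaled moments and the feedback are
\begin{equation}
y_j(u)=u^{-j}\int_0^ux^{j-1}v(x)\,dx,\qquad
p(u)=-\sum_{j=1}^kc_jy_j(u).
\end{equation}
Call a gap \emph{short} if $u_n\le(1+\epsilon)u_{n-1}$. Contact $n\ge1$ is
\emph{active} if
\begin{itemize}
\item[(i)] $u_n>u_*$ and $\max_j|y_j(u_n)|\le1$, or
\item[(ii)] contact $n-1$ is active and the gap between them is short.
\end{itemize}
Set $v_n=p(u_n)$ if contact $n$ is active, and $v_n=0$ otherwise. Note
that $v_n$ depends only on $u_1,\dots,u_n$.

If the recorded contacts of $e$ in $(t,t+\ell]$ are at
$t+u_1,\dots,t+u_n$, let $Z_e^+=1+v_n$. In particular $Z_e^+=0$ if there
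are none. Define $Z_e^-$ in the same way from the contacts in
$[t_0-\ell,t_0)$, read backwards from $t_0$. The weight of $e$ is
\begin{equation}
Z_e=Z_e^-Z_e^+ .
\end{equation}
It vanishes outside Holme's graph, and it takes $O(k)$ operations per
contact to compute.

The meaning of $v(u)$ is the error $Z_e^+-1$ that we make if the
relationship ends at $t+u$. Holme's rule has $v=-1$ up to the first
contact and $v=0$ afterwards. The initial deficit is the source of its
bias. The feedback produces later errors that cancel the first $k$ moments
of this deficit.

\section{Contact dynamics and the stability of the weights}

Before turning to statistics we show that the cancellation works on
individual contact sequences. Nothing in this section is random.

\begin{lemma}\label{run}
Suppose that the contact at $a$ satisfies (i), and that all gaps from $a$
up to the contact $u_n\ge a$ are short. Then
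$|v_n|\le\frac23A(a/u_n)^K$. Moreover $|y_j(u_n)|\le C_k(a/u_n)^K$, where
$C_k$ depends only on $k$.
\end{lemma}

\emph{Proof.} Let $\lambda_j=K-j\ge2$ and
$B(x)=\prod_j(x-\lambda_j)/(x+\lambda_j)$. Comparing residues gives
\begin{equation}
\frac1{B(x)}=1+\sum_j\frac{c_j}{x-\lambda_j}.
\label{pf}
\end{equation}
Taking $x=-\lambda_i$ and $x\to\infty$ we get
\begin{equation}
\sum_j\frac{c_j}{\lambda_i+\lambda_j}=1,\qquad
\sum_jc_j=2\sum_j\lambda_j=\Lambda.
\label{ident}
\end{equation}
Also $\kappa=\sum_j|c_j|\le k\,2^{k-1}2^{2k+1}=k8^k$, so that
$\kappa\sqrt\Lambda\le2k^28^k\le A$.

We use the time $s=\log(u/a)$. Let $Y_j$, $V$ and $P$ be $y_j$, $v$ and
$p$ multiplied by $e^{Ks}$. Let $H=V-P$ be the error from holding $v$
constant between contacts. Then
\begin{equation}
Y_j'=\lambda_jY_j+P+H,\qquad P=-\sum_jc_jY_j .
\label{ode}
\end{equation}
Consider the positive definite form
\begin{equation}
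Q(Y)=\sum_{i,j}\frac{c_ic_jY_iY_j}{\lambda_i+\lambda_j}
=\int_0^\infty\Big(\sum_jc_jY_je^{-\lambda_jx}\Big)^2dx .
\end{equation}
Clearly $\sqrt{Q(Y)}\le\frac\kappa2\max_j|Y_j|$. By Eq.~(\ref{ident}),
$Q(1,\dots,1)=\Lambda$, and the $Q$-inner product of $Y$ with
$(1,\dots,1)$ is $-P$. Hence $P^2\le\Lambda Q(Y)$.
Eqs.~(\ref{ident}) and (\ref{ode}) also give
\begin{equation}
\frac{d}{ds}Q(Y)=P^2-2PV=H^2-V^2 .
\label{energy}
\end{equation}
It remains to bound $\|H\|$, where the norm is that of
$L^2[0,\log(u_n/a)]$. We do so by comparing $H$ with $R=P'-KP$ in both
directions.

Since Eq.~(\ref{ode}) is linear, $R$ is the sum of a free part (with
$H=0$) and a forced part (with $Y(0)=0$). If $Y$ is a free solution, so is
$Y'-KY$. Its initial components are $-jY_j(0)+P(0)$, and its value of $P$
is the free part of $R$. Eq.~(\ref{energy}) with $H=0$, together with
$|Y_j(0)|\le1$, thus bounds the norm of the free part by
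$k\kappa/2+\kappa\sqrt\Lambda\le\kappa\Lambda$.

For the forced part, extend $H$ by zero. By Eq.~(\ref{pf}) the Laplace
transform of this part is $(x-K)[B(x)-1]$ times that of $H$. The
multiplier is analytic and bounded in the right half-plane. On the
imaginary axis each factor of $B$ has modulus one and differs from 1 by at
most $2\lambda_j/|x|$, so $|B-1|\le\min(2,\Lambda/|x|)$. The multiplier is
therefore at most $\Lambda+2K\le3\Lambda$ in modulus, and Plancherel's
theorem yields
\begin{equation}
\|R\|\le\kappa\Lambda+3\Lambda\|H\| .
\label{gain}
\end{equation}

In the other direction, all contacts from $a$ to $u_n$ are active. If
$s_m$ is the last one at or before $s$, then $s-s_m\le\epsilon$ and
$H(s)=-\int_{s_m}^se^{K(s-x)}R(x)\,dx$. Since
$e^{K\epsilon}\le e^{3/28}<7/6$, Young's inequality gives
$\|H\|\le\epsilon e^{K\epsilon}\|R\|\le\|R\|/(6\Lambda)$. With
Eq.~(\ref{gain}) we obtain $\|H\|\le\kappa/3$. By Eq.~(\ref{energy}),
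$Q(Y)\le\kappa^2/4+\kappa^2/9<(2\kappa/3)^2$ throughout. So $Y$ is bounded
and $|P|\le\frac23\kappa\sqrt\Lambda\le\frac23A$. \hfill$\square$

\begin{result}\label{path}
For every contact sequence, $|v|\le A$. Suppose further that $g>0$,
$g\ge u_*$, and that $(x,(1+\epsilon)x]$ contains a contact for every
$x>g$. Put $a=2Ag$, or $a=2g$ if $g=u_*$. Then
\begin{equation}
|v(u)|\le A(a/u)^K,\qquad
\int_0^\infty u^{j-1}v(u)\,du=0\quad(1\le j\le k).
\label{decay}
\end{equation}
If $|f^{(j)}|\le D^{-j}$ on $[0,\ell]$ for $0\le j\le k+1$, then
\begin{equation}
\Big|\sum_{0<u_n\le\ell}(v_n-v_{n-1})f(u_n)-f(0)\Big|
\le A\left[e^{2\ell/D}\Big(\frac a\ell\Big)^{k+2}
+\frac2{k!}\Big(\frac aD\Big)^{k+1}\right].
\label{quad}
\end{equation}
\end{result}

\emph{Proof.} Every active contact is covered by Lemma~\ref{run}, so
$|v|\le A$. Let $u'\le(1+\epsilon)g$ be the first contact after $g$. All
later gaps are short. If $u'$ is active, it belongs to an unending run of
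active contacts that began, by (i), no later than $u'$. This is always the
case if $g=u_*$, since then $|v|\le1$ before $u'$. If $u'$ is not active,
then $v=0$ until (i) holds, and meanwhile $|y_j(u)|\le Au'/u$. An unending
run then begins by time $(1+\epsilon)Au'\le2Ag$.

In all cases the run begins by time $a$. Lemma~\ref{run} and
$(1+\epsilon)^K<7/6$ give the first part of Eq.~(\ref{decay}) during the
run, and $|v|\le A$ gives it before the run. The second part follows from
$u_n^jy_j(u_n)\to0$.

Summation by parts shows that the difference in Eq.~(\ref{quad}) equals
\begin{equation}
v(\ell)f(\ell)-\int_0^\ell vf'\,du .
\label{parts}
\end{equation}
Let $T$ be the Taylor polynomial of $f$ of degree $k$ at 0. Since
$\int_0^\infty vT'\,du=0$, this is
\[
v(\ell)f(\ell)+\int_\ell^\infty vT'\,du-\int_0^\ell v\,(f'-T')\,du .
\]
The first two terms together are at most
$A(a/\ell)^K[1+\sum_{j\ge1}(\ell/D)^j/(j-1)!]\le A(a/\ell)^Ke^{2\ell/D}$
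in modulus. For the last we use $|f'-T'|\le u^k/(k!D^{k+1})$ and
$\int_0^\infty u^k\min(1,a/u)^K\,du\le2a^{k+1}$. \hfill$\square$

\section{Relationship dynamics and the limits of accuracy}

Now we ask how well the number of ongoing relationships, and its decay,
can be measured. In the next two results $c$ and $C$ are positive
constants that depend only on $r$. We call the pairs independent if the
triples $(X_e,b_e,d_e)$ are independent.

\begin{result}\label{main}
Assume Eqs.~(\ref{smooth}) and (\ref{void}) with $r\ge2$, and let
$D\le t_0\le t\le\ts-D$. Take $k=r-1$, $\ell=D$ and $u_*=0$. Then
\begin{equation}
\E\big|\E[Z_e-I_e|\X]\big|\le C\Delta_r,\qquad
\E(Z_e-I_e)^2\le C\Delta_1 .
\label{bv}
\end{equation}
For independent pairs, $\sum_eZ_e/M$ estimates $N/M$ with a
root-mean-square error of at most
\begin{equation}
C\left(\Delta_r+\sqrt{\Delta_1/M}\right).
\label{rate}
\end{equation}
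Conversely, fix any distribution of $W$ and any estimator based on the $M$
records. For some population of independent pairs satisfying
Eqs.~(\ref{smooth}) and (\ref{void}), its root-mean-square error is at
least $c(\Delta_r+\sqrt{\Delta_1/M})$.
\end{result}

The weights do not use the distribution of $W$. The scale $D$ enters them
only as the horizon, and Eq.~(\ref{smooth}) remains true if $D$ is
decreased. So the sampling time need not be long compared with the
durations, as was required in Ref.~\cite{holme}. It is enough that both
are long compared with the waiting times.

\emph{Proof of the upper bounds.} Run the construction on the full
schedule, forwards from $t$ and backwards from $t_0$. This gives
$\X$-measurable sequences $u_n^\pm$ and $v_n^\pm$. If $I_e=1$, the
recorded contacts are initial segments of these sequences. If $I_e=0$, one
factor of $Z_e$ vanishes. In both cases
\begin{equation}
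Z_e=\sum_{m,n}(v_m^--v_{m-1}^-)(v_n^+-v_{n-1}^+)\,
\mathbf 1\{b_e\le t_0-u_m^-,\ d_e\ge t+u_n^+\},
\label{double}
\end{equation}
where the sums run over $0<u_m^-,u_n^+\le D$. Thus $\E[Z_e|\X]$ is the sum
of Eq.~(\ref{quad}) applied in both variables to
$f(x,y)=\mu_e(t_0-x,t+y)$.

Add the points $D(1+\epsilon/2)^i$, $i\ge1$, to both sequences. This does
not change Eq.~(\ref{double}). Let $g^\pm\in(0,D]$ be the supremum of the
$x$ for which $(x,(1+\epsilon)x]$ is empty, and let $a^\pm=2Ag^\pm$. By
Eqs.~(\ref{quad}) and (\ref{parts}), the error in one variable is at most
$\eta^\pm=\min\{2A,\,10A(a^\pm/D)^r\}$. Applying this in each variable and
using the mixed derivatives in Eq.~(\ref{smooth}), we find
\begin{equation}
\big|\E[Z_e-I_e|\X]\big|\le\eta^-+\eta^++\eta^-\eta^+
\le C\left[(g^-/D)^r+(g^+/D)^r\right].
\end{equation}

To average this, put $\theta=\sqrt{1+\epsilon}$ and $x_i=D\theta^{-i}$ for
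$i\ge0$. An empty interval $(x,(1+\epsilon)x]$ with $x\le D$ contains
$(x_i,\theta x_i)$, where $x_i$ is the smallest grid point not below $x$.
By Eq.~(\ref{void}), for $1\le q\le r$,
\begin{equation}
\E(g^\pm)^q\le\sum_ix_i^q\Pr[W\ge(\theta-1)x_i]
\le\frac{\E\min(D,W)^q}{(1-\theta^{-q})(\theta-1)^q}\le CD^q\Delta_q .
\label{gq}
\end{equation}
With $q=r$ this proves the first part of Eq.~(\ref{bv}).

If $I_e=1$, then $Z_e^+-1=v^+(\min\{d_e-t,D\})$. By Eq.~(\ref{smooth}) the
density of $d_e$ on the event $b_e\le t_0$ is at most $1/D$ on $[t,t+D]$.
Hence
\[
\E[I_e(Z_e^+-1)^2|\X]\le v^+(D)^2+\frac1D\int_0^D(v^+)^2\,du
\le3A^2a^+/D ,
\]
and likewise for $Z_e^-$. Both factors are bounded, and $Z_e=0$ when
$I_e=0$. So Eq.~(\ref{gq}) with $q=1$ gives the second part of
Eq.~(\ref{bv}). Adding squared bias and variance gives Eq.~(\ref{rate}).

\emph{Proof of the lower bound.} For each pair independently, draw
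$h=\min(W,D)$ and use the schedule $t+h(\mathbb Z+\frac12)$. This
satisfies Eq.~(\ref{void}). Let $b_e=-\infty$, and let $d_e$ have the
survival function $S_0(u)=1/(1+e^{(u-t)/(C_1D)})$. We take $C_1$ so large
that $|S_0^{(j)}|\le D^{-j}/2$ for $1\le j\le r$. On $|u-t|\le D/2$ the
density of $d_e$ lies between $c/D$ and $1/D$.

Let $\psi$ be smooth, even, non-increasing in $|x|$ and supported in
$[-\frac12,\frac12]$, with $\psi(0)=1$ and $\psi''(0)<0$. For small $c$,
\begin{equation}
S_\pm(u)=S_0(u)\pm c\,(h/D)^r\,\psi\big((u-t)/h\big)
\end{equation}
are survival functions obeying Eq.~(\ref{smooth}). They agree at all
scheduled times, so they give the records the same distribution. Their
values of $\E N/M$ differ by $2c\Delta_r$. Every estimator therefore has
an error of at least $c\Delta_r$ under one of them.

Next use $S_0$, and reveal to the estimator each $h$ and the gap of the
schedule that contains $d_e$. This determines the records. With
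probability at least $ch/D$ the gap is the one around $t$, and then $I_e$
has conditional variance at least $c$. The mean-square error in $N$ is
thus at least $cM\Delta_1$. \hfill$\square$

Our weights can be negative or exceed one. As with high-order kernels in
density estimation~\cite{tsybakov}, some such feature is unavoidable. By a
\emph{pairwise rule} we mean a fixed function of the record of one pair.
Time-outs, sliding windows, the rule of Ref.~\cite{miritello} and
posterior probabilities from a model with fixed parameters are all
pairwise rules with values in $[0,1]$.

\begin{result}\label{barrier}
In the setting of Result~\ref{main}, the worst-case bias per pair of
Holme's rule lies between $c\Delta_1$ and $2\Delta_1$. That of any
pairwise rule with values in $[0,1]$ is at least $c\Delta_2$.
\end{result}

\emph{Proof.} Holme's rule never exceeds $I_e$. Given $\X$, it misses an
ongoing relationship with probability at most
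$\min(1,u_1^-/D)+\min(1,u_1^+/D)$, and the mean of this is at most
$2\Delta_1$. In the population $S_0$ above it misses every relationship
that ends in $[t,t+h/2)$, an event of probability at least $c\Delta_1$.

For a general rule use the same schedules and the survival functions
$S_0(u)\pm c\,\psi((u-t)/D)$. Given $h$, let $z(u)$ be the output when
$d_e=u$. The two conditional biases differ by
\[
\frac{2c}D\int\big[z(u)-\mathbf 1\{u\ge t\}\big]\,
\psi'\big((u-t)/D\big)\,du .
\]
The integrand is non-negative because $0\le z\le1$. On $|u-t|<h/2$ the
output is constant, so this interval alone contributes
$2c[1-\psi(h/2D)]$, which is at least a constant times $(h/D)^2$.
Averaging over $h$ completes the proof. \hfill$\square$

Next we turn to exponential durations, the form suggested by the data of
Ref.~\cite{holme}. We follow relationships that exist at time 0 and let
each have its own decay rate, so that
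$\Pr(d_e\ge u|\X)=e^{-\rho_eu}$. Since the beginnings are known to lie in
the past, only $Z_e^+$ is needed.

\begin{result}\label{expo}
Suppose that $0\le\rho_e\le1/D$, and that the schedules are unbounded in
both directions with gaps of at most $w\le D$.
\begin{itemize}
\item[(a)] Let $k=\lfloor D/(30000w)\rfloor\ge1$, $u_*=w/\epsilon$,
$\ell=kD$ and $0\le t\le\ts-\ell$. Then
$|\E[Z_e^+|\X]-e^{-\rho_et}|\le e^{-k}$.
\item[(b)] Let $w\le t\le D^2/w$ and let $\ts$ be any finite time. There
are two such populations of independent, identically distributed pairs
whose records have the same distribution, but whose probabilities of
surviving to $t$ differ by at least $e^{-CD/w}$. Here $C$ is an absolute
constant.
\end{itemize}
\end{result}

For $w\le t\le D^2/w$ and $\ts\ge t+D^2/w$, the best possible bias is thus
$\exp[-\Theta(D/w)]$ as $D/w\to\infty$. More pairs or a longer sampling
time cannot improve on this. For comparison, Holme's rule has a worst-case
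bias of order $w/D$ at $t\approx D$.

\emph{Proof of (a).} As in Eq.~(\ref{double}), $\E[Z_e^+|\X]$ is the sum
in Eq.~(\ref{quad}) for $f(u)=e^{-\rho_e(t+u)}$. Result~\ref{path} applies
with $g=u_*$ and $a=14\Lambda w\le56k^2w$. With $q=1/(24e^3)$ we have
$a/\ell\le q$ and $a/D\le qk$. Since $k!\ge(k/e)^k$, the right side of
Eq.~(\ref{quad}) is at most $q^2e^{-k}+2qke^{-2k}\le e^{-k}$.
\hfill$\square$

An exponential curve cannot be altered inside a single gap, so (b) needs a
different argument. We use a variant of an inequality of Borwein,
Erd\'elyi and K\'os~\cite{bek}, in which the linear coefficient takes the
place of the constant one.

\begin{lemma}\label{slit}
If a polynomial $F$ has coefficients of modulus at most 1 and $F'(0)=1/2$,
then $\max_{[e^{-\delta},1]}|F|\ge e^{-C_0/\delta}$ for $0<\delta\le1$,
with an absolute constant $C_0>0$.
\end{lemma}

\emph{Proof.} In the disk $U=\{|\zeta-\frac14|<\frac34\}$ we have
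$|1-\zeta|^2\le3(1-|\zeta|^2)$. As $|F|\le1/(1-|\zeta|)$, the function
$G=(1-\zeta)^2F/6$ has modulus at most 1 in $U$. By Cauchy's estimate
there is a point $\zeta_0$ with $|\zeta_0|=1/4$ and $|F(\zeta_0)|\ge1/8$,
so $|G(\zeta_0)|\ge3/256$. The harmonic measure of the radial slit
$[e^{-\delta},1)$, seen from the center of $U$, is
$\frac2\pi\arcsin\frac{1-x}{1+x}$ with
$x=(4e^{-\delta}-1)/3$~\cite{garnett}. This is at least a constant times
$\delta$. By Harnack's inequality in the fixed domain $U\setminus[1/e,1)$,
the harmonic measure seen from $\zeta_0$ is at least $c\delta$, with $c$
absolute. The two-constants theorem now gives
$3/256\le(\max_{[e^{-\delta},1]}|G|)^{c\delta}$, and $|G|\le|F|$ on the
slit. \hfill$\square$

\emph{Proof of (b).} The idea is that a rule whose mean hardly depends on
the schedule can hardly depend on the record at all. Put $h=w/2$ and
$L=D/h\ge2$. Consider the schedules $h\omega$, where
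$\omega\subset\mathbb Z$ contains all $n\le0$ and omits no two consecutive
integers. Take any real-valued pairwise rule whose bias is at most $\eta$
for all these schedules and all $\rho\in[0,1/D]$. Its mean is a polynomial
\[
\sum_{n\ge0}\alpha_n(\omega)z^n,\qquad z=e^{-\rho h}\in[e^{-1/L},1].
\]
Here $\alpha_n(\omega)$, $n\ge1$, is the change in the output when a
contact at $nh$ is appended to the record. It depends only on the elements
of $\omega$ up to $n$, and it vanishes if $n\notin\omega$ or $nh>\ts$. The
term $\alpha_0$ does not depend on $\omega$.

Let $\beta=2+2C_0$, $n_0=\beta^2L^2$ and
\[
\Gamma=\max_{n\ge1,\ \omega}|\alpha_n(\omega)|\,e^{-\beta\sqrt{n+n_0}} .
\]
We claim that $\Gamma\le\eta$. Suppose that $\Gamma>0$ is attained at
$(n,\omega)$. Put $\nu=n+n_0$, $\delta=1/\sqrt\nu$ and
$\sigma=\beta\delta/2$. By concavity of the square root, every schedule
satisfies $|\alpha_m|\le|\alpha_n(\omega)|e^{\sigma(m-n)}$ for all
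$m\ge1$. Let $\omega'$ agree with $\omega$ up to $n-2$, omit $n$, and
contain all other integers from $n-1$ on. Then
\begin{equation}
F(\zeta)=\frac1{2\alpha_n(\omega)}\sum_{m\ge n-1}
[\alpha_m(\omega)-\alpha_m(\omega')]\,e^{-\sigma(m-n)}\zeta^{m-n+1}
\end{equation}
satisfies the hypotheses of Lemma~\ref{slit}. For
$\zeta\in[e^{-\delta},1]$ the point $z=e^{-\sigma}\zeta$ lies in
$[e^{-1/L},1]$, because $\sigma+\delta\le\beta/\sqrt{n_0}=1/L$. There the
means for $\omega$ and $\omega'$ differ by at most $2\eta$, and their
coefficients below $n-1$ agree. Hence
$|F(\zeta)|\le\eta\,e^{(\sigma+\delta)n}/|\alpha_n(\omega)|$. The lemma
gives
\[
|\alpha_n(\omega)|\le\eta\,e^{(\beta/2+1+C_0)\sqrt\nu}
=\eta\,e^{\beta\sqrt\nu},
\]
which proves the claim.

Since $\beta\sqrt{m+n_0}\le2\beta^2L+m/(4L)$, we now have
$|\alpha_m|\le\eta\,e^{2\beta^2L+m/(4L)}$ for $m\ge1$. Comparing the rates
$1/(2D)$ and $1/D$ on a single schedule, we get
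\[
e^{-t/(2D)}-e^{-t/D}\le2\eta+\sum_{m\ge1}|\alpha_m|e^{-m/(2L)}
\le\eta\,(2+4Le^{2\beta^2L}).
\]
The left side is at least $(t/2D)e^{-t/D}\ge e^{-L/2}/L$. Therefore
$\eta\ge e^{-CD/w}$.

A standard duality (see, e.g., Ref.~\cite{polyanskiy}) turns this into two
populations. Restrict $\omega$ to the sampling interval, so that the
points $(\omega,\rho)$ form a compact set. On it, the means of pairwise
rules form a linear space of continuous functions that contains the
constants. We have shown that $e^{-\rho t}$ is at uniform distance at
least $e^{-CD/w}$ from this space. By the Hahn--Banach and Riesz theorems,
some signed measure of total variation 1 annihilates the space and gives
$e^{-\rho t}$ an integral of at least $e^{-CD/w}$. Its positive and
negative parts each have mass $1/2$. Doubled, they are two distributions
of $(\omega,\rho)$ with the required difference in survival. They give
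every record the same probability, since the indicator of a record is a
pairwise rule. \hfill$\square$

\section{Network structure and sampling fluctuations}

Now we set $t_0=t$ and turn to the structure of the ongoing network. Every
function $F(I)$ of the edge indicators is a unique polynomial of degree at
most one in each $I_e$. We estimate it by $F(Z)$, the same polynomial
evaluated at the weights. A triangle, for example, is counted with the
product of its three weights. The number of actors of degree $j$ is
estimated by the coefficient of $z^j$ in
\begin{equation}
\sum_{i}\prod_{e\ni i}(1-Z_e+Z_ez),
\label{degree}
\end{equation}
where the sum runs over the actors. Pairs outside Holme's graph have
weight zero, so they need not be known.

\begin{result}\label{net}
In the setting of Result~\ref{main}, let the intervals $[b_e,d_e]$ be
independent given $\X$. The schedules may depend on each other in any way.
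Let $F=\sum_{i=1}^nF_i$, where each $F_i$ is a function of at most $m$
indicators with $|F_i|\le1$. If $n_e$ of the terms involve $e$, then
\begin{equation}
\E|F(Z)-F(I)|\le
C_{m,r}\Big[n\Delta_r+\Big(\Delta_1\sum_en_e^2\Big)^{1/2}\Big].
\label{neterr}
\end{equation}
\end{result}

\emph{Proof.} The weights are bounded in terms of $r$. On the
corresponding cube each polynomial $F_i$ has a Lipschitz constant that
depends only on $m$ and $r$. Put $U_i=F_i(Z)-F_i(I)$. Conditional
independence gives $\E[U_i|\X]=F_i(\E[Z|\X])-F_i(\E[I|\X])$. By
Eq.~(\ref{bv}), $\E|\E[U_i|\X]|\le C_{m,r}\Delta_r$ and
$\E U_i^2\le C_{m,r}\Delta_1$. Given $\X$, the terms $U_i$ and $U_j$ are
independent unless they share a pair, which happens for at most
$\sum_en_e^2$ choices of $(i,j)$. The mean conditional variance of
$\sum_iU_i$ is thus at most $C_{m,r}\Delta_1\sum_en_e^2$. The triangle and
Cauchy--Schwarz inequalities give Eq.~(\ref{neterr}). \hfill$\square$

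This covers all subgraph counts, with no restriction on the degrees. The
order $\Delta_r$ cannot be improved for any connected subgraph: take
disjoint copies of it, make all edges but one permanent in each copy, and
apply the lower bound of Result~\ref{main} to the remaining edges.

The clustering coefficient is three times the number of triangles divided
by the number of two-edge paths. The assortative mixing
coefficient~\cite{newman} is a rational function of the numbers of edges,
two- and three-edge paths, three-edge stars and triangles. Suppose that
each actor belongs to a bounded number of the $M$ pairs, and that the
denominators stay away from zero when the counts are divided by $M$. Then
both coefficients are obtained with an error of order
$\Delta_r+\sqrt{\Delta_1/M}$ in probability.

For the degree distribution, Result~\ref{net} applies with $m$ equal to
the largest number of pairs at one actor. For independent pairs we can
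also treat hubs. The mean of each factor in Eq.~(\ref{degree}) is the true
generating function of $I_e$ plus $(z-1)\E(Z_e-I_e)$. The sum of the
absolute coefficients is a submultiplicative norm on polynomials. So for
an actor in $m$ pairs, the biases of the estimated degree probabilities
have absolute sum at most $(1+2C\Delta_r)^m-1$. This is small as long as
$m\ll1/\Delta_r$.

\section{Summary and Conclusions}

We have determined, up to constant factors, how accurately the number of
ongoing relationships can be measured when the survival curves are smooth
and nothing is known about the contacts except the length of their
silences. The answer is $\Delta_r+\sqrt{\Delta_1/M}$. It is attained by
reweighting Holme's graph, whose own worst-case bias is of order
$\Delta_1$, and the same weights carry over to the structural measures.
For exponential durations with individual rates and bounded silences the
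bias falls to $\exp[-\Theta(D/w)]$, and an ambiguity of this size remains
however much data is collected.

The results also mark where no progress is possible. If the waiting times
have a tail exponent $\gamma<1$ up to the scale $D$, all $\Delta_r$ are of
the same order, and Holme's rule is already optimal up to a constant. The
gain is a power of $\tau/D$ when $\gamma>1$, and a similar gain arises
when a heavier tail is cut off well below $D$.

Our constants grow quickly with the order and have not been optimized. We
have not tested the weights on data, and we do not claim that the data
sets of Ref.~\cite{holme} lie in the range where high orders pay off.
Eq.~(\ref{smooth}) excludes relationships that end exactly at a contact
with positive probability. Result~\ref{net} excludes the simultaneous loss
of all edges of an actor who leaves the system. Treating such departures,
and finding the best constants at low order, are natural next steps.

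\end{document}
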